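\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4}
\usepackage{bm,booktabs}
\allowdisplaybreaks

\begin{document}

\title{Guaranteed $P$-wave partners of deeply bound charmoniumlike molecules:\\
Mass and width bounds from the $S$-wave pole and its residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exotic $P$-wave partners of the $Y(4220)$, $Y(4360)$, and $\psi(4415)$ molecules have so far been predicted numerically, within a specific meson-exchange model. We derive the connection between the two partial waves for general local interactions. The binding energy of an $S$-wave molecule and the residue of its pole give an optimal lower bound on the spin-averaged $P$-wave scattering volume. The core, the tensor force, and the couplings to closed channels are arbitrary, and only the outer central force has to be attractive. For a finite range, and sufficiently distant closed channels, the bound forces a $P$-wave bound state or resonance, with explicit upper limits on its mass and width. We also give a criterion for forces with Yukawa tails. The partners have the opposite $C$ parity, so that exotic $0^{+-}$ and $2^{+-}$ states are tied to the $1^{-+}$ molecules. The limits are tabulated as functions of the residue for the $D\bar D_1$, $D^*\bar D_1$, and $D^*\bar D_2^*$ systems.
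\end{abstract}

\maketitle

\noindent{\it Introduction.---}Two decades after the discovery of the $X(3872)$, the nature of many charmoniumlike states is still unsettled \cite{Chen,Guo}. Most of them carry quantum numbers that a $c\bar c$ pair can also carry. A molecular assignment is therefore best tested through the further states that it implies, especially those with exotic $J^{PC}$.

The vector states are a good example. Following an early proposal of deep binding \cite{Close}, the $Y(4220)$, $Y(4360)$, and $\psi(4415)$ were assigned to $D\bar D_1$, $D^*\bar D_1$, and $D^*\bar D_2^*$ molecules \cite{Ji}. A recent coupled-channel fit supports dynamically generated poles in this region \cite{Dong}. In Ref.~\cite{Wang}, Wang, Wang, Wang, and Liu tuned a one-boson-exchange (OBE) potential to these states and found 13 $P$-wave resonances by complex scaling. They concluded that deep $S$-wave binding entails a $P$-wave resonance. Similar calculations describe the $G(3900)$ \cite{Lin} and isovector $P$-wave states \cite{Cheng}. Each of these predictions depends on chosen couplings and regulators. The closest general result that we know is the Bertlmann--Martin inequality $E_P-E_S\le 3/(2\mu\langle r^2\rangle)$ \cite{BM}. It can establish a $P$-wave bound state, but it says nothing about a resonance.

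The binding energy alone cannot fill this gap. If a square well is shrunk at fixed binding energy, all its $P$-wave poles recede to infinity. In this Letter, we show that the residue of the $S$-wave pole supplies the missing information. We first prove a sharp inequality for the $P$-wave attraction, valid with tensor forces and closed channels, and then convert it into a pole in an explicit region. The complete proofs are given in the Supplemental Material.

\noindent{\it Framework.---}Let $\bm r$ join the meson containing $c$ to the one containing $\bar c$. We take
\begin{equation}\label{H}
H=\frac{\bm p^2}{2\mu_i}\,\delta_{ij}+\Delta_i\,\delta_{ij}+V_{ij}(\bm r).
\end{equation}
The threshold channel has spin $S$, reduced mass $\mu$, and $\Delta_i=0$. All other channels have $\mu_i\ge\mu$ and $\Delta_i\ge\Delta>0$. The matrix $V$ is Hermitian and bounded, decays exponentially, and conserves $J^{PC}$. We write $V_c(r)$ for the angular average of its diagonal element in the threshold channel. As in Ref.~\cite{Wang}, the mesons are treated as stable and lower open channels are omitted.

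We consider two settings. The {\it full} setting, appropriate for $D\bar D_1$, keeps closed channels and the $S$--$D$ and $P$--$F$ mixings. The {\it diagonal} setting is that of Ref.~\cite{Wang}. It keeps one channel with fixed $L$ and $S$, applies to all three systems, and has $\Delta=\infty$.

Suppose that there is a molecule with $J=S$ and binding energy $B=\kappa^2/2\mu$. For the normalized state, the reduced $S$-wave function in the threshold channel behaves as $u\to Ae^{-\kappa r}$. We define the dimensionless residue
\begin{equation}
X=|A|^2/2\kappa .
\end{equation}
In the weak-binding limit $X$ is Weinberg's compositeness \cite{Weinberg}. An attractive potential of nonzero range has $X>1$, which is the counterpart of Smorodinsky's positive effective range \cite{Esposito}.

For the flavor combination $\mathcal A\bar{\mathcal B}+c\,\mathcal B\bar{\mathcal A}$, the potential is $V^D+cV^C$, with direct and crossed parts, and $C\propto c(-1)^L$ \cite{Wang,Lin}. The $P$ waves that feel the same potential as the molecule thus have the opposite $C$ parity. We call them its partners:
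\begin{align}
1^{-+}&\to(0,1,2)^{+-}, & 0^{-+}&\to1^{+-},\nonumber\\
1^{--}&\to(0,1,2)^{++}, & 0^{--}&\to1^{++}.\label{partners}
\end{align}
The $Y(4220)$ therefore constrains the exotic $0^{+-}$ channel only through a model for $V^C$. The model-independent input for that channel is the $1^{-+}$ molecule.

\noindent{\it From $S$-wave binding to $P$-wave attraction.---}We define the scattering volumes by $\delta_J=a_Jk^3+\mathcal O(k^5)$, so that attraction gives $a_J>0$. Let $t(\xi)=1+\xi^2/5+\xi^4/175+\cdots$ be the regular solution of
\begin{equation}\label{tode}
\xi\,t'=\xi^2-(t-1)(t^2+2)/t ,
\end{equation}
and introduce the two universal functions
\begin{align}
X_0(\xi)&=e^{2\xi}\,\frac{t^2+2-\xi^2}{t^2+2-\xi^2+2\xi t},\nonumber\\
\alpha(\xi)&=\frac{\xi^3}{3}\,\frac{2-t+\xi}{1+t-\xi}.\label{univ}
\end{align}
Here $X_0(0)=1$, and $\alpha>0$ for all $\xi>0$. Table~\ref{tab} lists some values. Throughout, a bound state may lie exactly at threshold.

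\smallskip
\noindent{\bf Theorem 1.} {\it Suppose that, for some $\xi>0$, $X\ge X_0(\xi)$ and $V_c(r)\le0$ for $r>\xi/\kappa$. Then one of the partner sectors has a bound state, or
\begin{equation}\label{main}
\sum_J\frac{2J+1}{3(2S+1)}\,a_J\ \ge\ a_*\equiv\frac{\alpha(\xi)}{\kappa^3}.
\end{equation}
For every $\xi$, the constant $\alpha(\xi)$ is optimal. In the diagonal setting with $S=1$, the property ``bound, or $a_J\ge a_*$'' holds either for both $J=0$ and $J=2$, or for $J=1$.}
\smallskip

The theorem needs no cutoff, and it allows Yukawa tails of any mass. For $V_c\le0$, every $X>1$ gives a positive $a_*$. At weak binding $X-1\simeq\kappa r_0$, where $r_0$ is the effective range. Since $X_0\simeq1+4\xi/3$ and $\alpha\simeq\xi^3/6$, the bound tends to
\begin{equation}
a_*=\tfrac{9}{128}\,r_0^3 .
\end{equation}

A square well of radius $1.5/\kappa$ provides a check at deep binding. Its closed-form solution gives $X=5.444$ and $a\kappa^3=1.698$, while Eq.~\eqref{main} gives $a\kappa^3\ge1.694$.

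Model calculations usually quote the root-mean-square radius instead of $X$. For the ground state in the diagonal setting, with $V_c\le0$ everywhere, we find
\begin{equation}\label{rms}
\ln X\ge\sqrt{4\kappa^2\langle r^2\rangle-1}-1 .
\end{equation}
Our results thus apply for all $\kappa^2\langle r^2\rangle>1/2$, which is the zero-range value. The Bertlmann--Martin inequality yields a partner only for $\kappa^2\langle r^2\rangle>3$.

\noindent{\it $P$-wave resonances.---}We next turn the attraction into a pole. We use the product representation of a causal $S$ matrix \cite{vK}, in which each pole adds to the threshold expansion with a known sign. A similar separation of pole contributions has been used for the light scalars \cite{PKU}. Let $n=2$ if the $P$ wave mixes with an $F$ wave, and $n=1$ otherwise.

\smallskip
\noindent{\bf Theorem 2.} {\it Suppose that $V=0$ for $r>R$, and that a partner sector has no bound state and has $a_J>0$. Let $nR/(2\mu a_J)\le E_*<\Delta$. Then there is a second-sheet pole $E_r-i\Gamma/2=|E|e^{-2i\theta}$, with $0<\theta<60^\circ$ and
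\begin{equation}\label{region}
|E|\le\tfrac13E_*\,(1+2\cos2\theta).
\end{equation}
In particular,
\begin{equation}\label{limits}
-E_*/24\le E_r<E_*,\qquad \Gamma<1.18\,E_* .
\end{equation}}

Combining the two theorems gives our main result. In the diagonal setting, {\it the molecule has a partner that is either bound or a resonance obeying Eqs.~\eqref{region} and \eqref{limits}, with}
\begin{equation}\label{Estar}
E_*=\frac{\kappa R}{\alpha(\xi)}\,B .
\end{equation}
For a $1^{-+}$ molecule, this holds for both exotic sectors $0^{+-}$ and $2^{+-}$, or else for $1^{+-}$.

In the full $D\bar D_1$ problem, $n=1,1,2$ for $J=0,1,2$. Equation~\eqref{main} reads $a_0+3a_1+10(a_2/2)\ge9a_*$, so that $a_J/n\ge9a_*/14$ for some $J$. The partner therefore survives tensor mixing and closed channels of any strength, with Eq.~\eqref{Estar} multiplied by $14/9$, provided that this energy is below $\Delta$. Here $\Delta\simeq142$~MeV if the three systems of Ref.~\cite{Wang} are coupled, and $\Delta\simeq39$~MeV if $D\bar D_2^*$ is added.

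\begin{table}[t]
\caption{The universal functions, the radius that suffices for $X\ge X_0$ by Eq.~\eqref{rms}, and the energy $E_*$ of Eq.~\eqref{Estar} in MeV, rounded up. We take $R=1$~fm, and $E_*$ is proportional to $R$. The binding energies $B$ (MeV) are from Refs.~\cite{Ji,Wang}. The reduced masses are 1054, 1098, and 1106~MeV for $D\bar D_1$, $D^*\bar D_1$, and $D^*\bar D_2^*$.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lc|cccc}
\toprule
$\xi$ & & 1 & 1.25 & 1.5 & 1.75\\
$X_0$ & & 3.73 & 4.85 & 6.06 & 7.26\\
$\alpha$ & & 0.497 & 1.172 & 2.374 & 4.28\\
$\kappa\langle r^2\rangle^{1/2}$ & & 1.27 & 1.39 & 1.49 & 1.58\\
\midrule
Molecule & $B$ & \multicolumn{4}{c}{$E_*$}\\
\midrule
$D\bar D_1$, $1^{-+}$ & 100 & 469 & 199 & 99 & 55\\
$D^*\bar D_1$, $1^{-+}$ or $0^{-+}$ & 60 & 223 & 95 & 47 & 26\\
$D^*\bar D_2^*$, $1^{-+}$ & 50 & 170 & 72 & 36 & 20\\
$Y(4220)$ & 67 & 257 & 109 & 54 & 30\\
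$Y(4360)$ & 62 & 234 & 99 & 49 & 28\\
$\psi_0(4360)$, $0^{--}$ & 63 & 239 & 102 & 51 & 28\\
$\psi(4415)$ & 49 & 165 & 70 & 35 & 20\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab} shows the limits for the eight molecules of Ref.~\cite{Wang}. They are conditional on $X$ and $R$, which we do not determine here. For example, let the $Y(4220)$ be bound by an attractive force of range 1~fm and have a radius of at least $0.79$~fm. In the diagonal setting it then has a $C=+$ partner that is bound, or lies less than 54~MeV above threshold with $\Gamma<64$~MeV. For the $1^{-+}$ $D\bar D_1$ molecule, a radius of $0.65$~fm likewise gives a $C=-$ partner below $4.39$~GeV with $\Gamma<117$~MeV. These widths refer to the decay into the constituents.

Seven of the eight multiplets reported in Ref.~\cite{Wang} show the pattern of Theorem~1, including the joint appearance of $0^{+-}$ and $2^{+-}$. The exception is $D^*\bar D_1$ with $S=1$ and $C=+$, where only a $0^{++}$ state is listed. This suggests looking for a further $2^{++}$ pole, with scaling angles up to $60^\circ$. It is only a suggestion, since OBE potentials do not vanish beyond a finite radius.

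A tail of mass $m$ produces a cut $k=iy$, $y\ge y_0=m/2$, which can replace the pole. The next result limits this possibility. In the diagonal setting, let $M(y)\ge1$ be the bound on the modulus of the $S$ matrix on the cut given in Eq.~\eqref{M}. It depends only on the potential at $r>R$. Define
\begin{equation}
I_j=\frac1\pi\int_1^\infty\frac{dx}{x^j}\,\ln M\!\left(\frac{y_0x}{\sqrt{x^2-1}}\right).
\end{equation}

\noindent{\bf Theorem 3.} {\it Assume that the $S$ matrix is analytic and of Smirnov class\footnote{This is the growth condition under which an analytic function is bounded by the Poisson integral of its boundary values, in the sense of $\ln|\mathcal S|$ \cite{Duren}.} in the cut upper half plane. If there is no bound state and $a_Jy_0^3>I_2-I_4$, there is a complex second-sheet pole. In terms of $\zeta=k/\sqrt{k^2+y_0^2}$, it satisfies
\begin{equation}
|\zeta|^2\le\frac{I_2}{a_Jy_0^3+I_4}\left(1-\tfrac43\sin^2\arg\zeta\right).
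\end{equation}}

For a vanishing tail, $M=e^{2yR}$, $I_2=y_0R$, and $I_4=y_0R/2$. The condition then becomes $R/(2\mu a_J)<m^2/4\mu$, which is about 140~MeV for $\rho$ and $\omega$ exchange. For pion exchange the condition is too restrictive to be useful. In that case Theorem~1 still holds, but we have not proved that a pole exists.

\noindent{\it Summary.---}We have shown that the pole and residue of an $S$-wave molecule fix an optimal minimum of the $P$-wave attraction, whatever the core, the tensor force, and the closed-channel couplings. Under the range conditions of Theorem~2 or 3, this attraction forces a partner of opposite parity and $C$ parity, with bounded mass and width. The correlation found numerically in Ref.~\cite{Wang} thereby becomes a quantitative statement about a whole class of interactions. The bounds do not decide which of the two spin patterns is realized. Determinations of the $1^{--}$ and $1^{-+}$ residues, together with searches in the sectors of Eq.~\eqref{partners}, would test whether these states are bound by local forces of hadronic range.

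\section*{Supplemental Material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

In Secs.~A and B, lengths are in units of $1/\kappa$ and energies in units of $B$.

\subsection*{A. Auxiliary functions}

The regular solution $t(r)$ of Eq.~\eqref{tode} starts in the region $1<t<1+r$. It cannot leave this region, because $t'>0$ on $t=1$ and $t'<0$ on $t=1+r$. It therefore exists for all $r>0$. The combination $d=t^2+2-r^2$ obeys $rd'=-2(t-1)d$, and so stays positive. For $r\le\xi$ we set $f=r\sqrt{3/d}$. Then $rf'/f=t$ and
\begin{equation}\label{h}
h\equiv f'^2+2f^2/r^2-f^2=3 .
\end{equation}
Equation~\eqref{univ} becomes $X_0=e^{2\xi}/(1+\frac23ff')$, evaluated at $r=\xi$. The numbers in the text follow from the Taylor solution of Eq.~\eqref{h},
\begin{equation}
f=r+\frac{r^3}{10}+\frac{9r^5}{1400}+\frac{r^7}{18000}+\cdots,
\end{equation}
summed through $r^{15}$.

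For $r\ge\xi$, let $v$ be the solution of $\mathcal Lv\equiv v''-2v/r^2=0$ that has the value and slope of $e^{-r}f$ at $\xi$. We continue $t$ to $r>\xi$ by $t=r+rv'/v$, and define on the whole half line
\begin{equation}
b=t-r,\qquad \Theta=t(2+rb)-1 .
\end{equation}
With $P=(2-b)(1+b)$, one has $rb'=P-2\Theta/t$ for $r<\xi$, and $rb'=P$ for $r>\xi$.

{\it Step 1: $\Theta>0$.} We have $\Theta(0)=1$. As long as $\Theta\ge0$, the inequality $-b(t-b)\le2-1/t$ holds. It excludes $b\le-2/3$, because $2t/3+1/t\ge\sqrt{8/3}>14/9$. In the inner region $b<1$ and $t>1$. In the outer region $b$ then stays in $(-2/3,2)$, and $t$ increases.

At a first zero of $\Theta$ we would have $rb=1/t-2$. Hence $-2/3<b<0$, $r>t>1$, and $P>8/9$. Both equations for $b$ give there
\begin{align}
r\Theta'&=r/t+1-2t+P\,(1/t+rt)\nonumber\\
&>2-2t+\tfrac89t^2>0 .
\end{align}
This is impossible at a first zero, so $\Theta>0$ everywhere. It follows that $-1<b<2$. Matching at $\xi$ gives
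\begin{equation}\label{v}
v=N\,(r^2/3+\alpha/r),\qquad N>0,\quad\alpha>0,
\end{equation}
with $\alpha$ as in Eq.~\eqref{univ}.

{\it Step 2: the outer functions.} Define $D\phi=\phi''+2\phi'$ and $W[\phi]=\phi'^2+2\phi\phi'+2\phi^2/r^2$. Differentiation gives
\begin{align}
\tfrac12D(\phi^2)={}&W[\phi]+\phi\,\mathcal L\phi,\label{id1}\\
W[\phi]'+2W[\phi]={}&2(\phi'+\phi)\big(\mathcal L\phi+2\phi'+4\phi/r^2\big)\nonumber\\
&-4\phi^2/r^3 .\label{id2}
\end{align}
For $\phi=v$, the right side of Eq.~\eqref{id2} is $4v^2\Theta/r^3>0$. Thus $e^{2r}W[v]$ increases from its value 3 at $\xi$. We define $\chi\ge0$ for $r\ge\xi$ by
\begin{equation}\label{chi}
\tfrac12D(\chi^2)=W[v]-3e^{-2r},
\end{equation}
with $\chi^2$ and its derivative vanishing at $\xi$. The source is positive, so $\chi'>0$ for $r>\xi$, and $\chi\propto(r-\xi)^{3/2}$ near $\xi$. For $r<\xi$ we set $\chi=0$.

The function $p=v^2-\chi^2$ obeys $Dp=6e^{-2r}$. It tends exponentially to
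\begin{equation}\label{pinf}
p_\infty=\tfrac12e^{-2\xi}(2ff'+3)\big|_{r=\xi}=\frac{3}{2X_0}.
\end{equation}
Put $g=v-\chi=p/(v+\chi)$. Then $g=\mathcal O(r^{-2})$ and $2g\chi\to p_\infty$. We continue $f$ to $r>\xi$ by $f=e^rg$, which makes it continuously differentiable. In this region
\begin{equation}\label{Z}
h=3-e^{2r}Z,\qquad Z\equiv3e^{-2r}-W[g].
\end{equation}
Applying Eq.~\eqref{id1} to $2g\chi=v^2-g^2-\chi^2$, and using Eq.~\eqref{chi}, we obtain
\begin{equation}\label{key}
D(g\chi)=Z-g\,\mathcal Lg .
\end{equation}

{\it Step 3: $Z\ge0$.} Let $\gamma=g'+g$. Expanding the left side of Eq.~\eqref{key} with $\mathcal L\chi=-\mathcal Lg$ gives
\begin{equation}
\chi\,\mathcal Lg=Z-2\gamma\chi'-2\chi\,(g'+2g/r^2).
\end{equation}
We insert this into Eq.~\eqref{id2} for $\phi=g$ and find
\begin{equation}\label{Zode}
Z'+2\Big(1+\frac{\gamma}{\chi}\Big)Z=\frac{4\gamma^2\chi'}{\chi}+\frac{4g^2}{r^3}\ge0 .
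\end{equation}
We have $Z(\xi)=0$ and $\gamma(\xi)>0$. Close to $\xi$, a negative $Z$ would therefore have $Z'>0$, so $Z$ cannot become negative there. Away from $\xi$, the integrating factor of Eq.~\eqref{Zode} is regular and preserves $Z\ge0$. Hence $h\le3$ everywhere.

\subsection*{B. Proof of Theorem 1 and Eq.~\eqref{rms}}

Write $H=-K\nabla^2+U$, where $K={\rm diag}(\mu/\mu_i)\le1$ and $U$ includes the thresholds. Let $\Psi_M$ be the molecule, so that $H\Psi_M=-\Psi_M$. We normalize it by
\begin{equation}
u=e^{-r}(1+z),
\end{equation}
where $z$ and $z'$ vanish exponentially at infinity. Its total radial density $w=r^2\int d\Omega\,|\Psi_M|^2$ satisfies $w\ge|u|^2$ and $\int w\,dr=1/(2X)$.

With $\bm n=\bm r/r$ and the threshold spin states $|M\rangle$, we take the trial functions
\begin{equation}
\Phi_{jM}=\sqrt3\,n_j\,\Xi_M,\qquad
\Xi_M=f\Psi_M+\frac{\chi}{r}\,Y_{00}|M\rangle .
\end{equation}
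The first term follows the idea of Ref.~\cite{BM}, and the second continues it to the scattering region. We couple $j$ and $M$ to total spin $J$, call the result $\Phi_J$, and set $Q_J=\langle\Phi_J|H\Phi_J\rangle$. At large $r$, $\Phi_J$ is the $P$ wave $v/r$ up to terms of order $r^{-3}$.

{\it Minimum principle.} We use the principle of Ref.~\cite{SR}. Suppose that sector $J$ has no bound state. Let $\Phi^0_J$ be its zero-energy solution, with the reduced $P$-wave asymptotics $N(r^2/3+a_J/r)$. The difference $\delta\Phi=\Phi_J-\Phi_J^0$ is normalizable, and Green's formula gives
\begin{equation}\label{SRp}
Q_J-N^2(\alpha-a_J)=\langle\delta\Phi|H\,\delta\Phi\rangle\ge0 .
\end{equation}
Because $\sum_jn_j\nabla^2n_j=\nabla^2-2/r^2$, the $(2J+1)$-weighted average of $Q_J$ is
\begin{equation}
Q=\langle\Xi_M|(H+2K/r^2)\,\Xi_M\rangle .
\end{equation}
Equation~\eqref{main} follows once we show that $Q\le0$.

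{\it Estimate of $Q$.} There are three contributions. By the eigenvalue equation and $K\le1$, the part quadratic in $f\Psi_M$ is
\begin{equation}
\int d^3r\,\Big[\Big(f'^2+\frac{2f^2}{r^2}\Big)\Psi_M^\dagger K\Psi_M-f^2|\Psi_M|^2\Big]\le\int wh\,dr .
\end{equation}
Using Eq.~\eqref{Z}, $Z\ge0$, and $e^{2r}w\ge1+2\,{\rm Re}\,z$, we obtain
\begin{equation}
\int wh\,dr\le\frac{3}{2X}-\int_\xi^\infty Z\,(1+2\,{\rm Re}\,z)\,dr .
\end{equation}

In the cross term, the potential appears only through the threshold $S$-wave projection of $U\Psi_M$. This projection equals $u''-u$, whatever the tensor and channel couplings are. The cross term is therefore
\begin{equation}
2\,{\rm Re}\int_\xi^\infty\big[(1+z)\,g\,\mathcal Lg+g\chi\,(z''-2z')\big]dr .
\end{equation}
The surface term at infinity vanishes as $1/r$.

The part quadratic in $\chi$ is $\int_\xi^\infty(\chi\,\mathcal Lg+V_c\chi^2)\,dr$. Since $V_c\le0$ for $r>\xi$, we may drop its last term.

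Adding the three contributions and using Eq.~\eqref{key}, we find
\begin{align}
Q\le{}&\frac{3}{2X}+\int_\xi^\infty\big[v\,\mathcal Lg-D(g\chi)\big]dr\nonumber\\
&+2\,{\rm Re}\int_\xi^\infty\big[g\chi\,(z''-2z')-z\,D(g\chi)\big]dr .
\end{align}
The last integral vanishes after integration by parts, because $\chi(\xi)=\chi'(\xi)=0$. Moreover, $\int v\,\mathcal Lg\,dr=[vg'-v'g]_\xi^\infty=0$ and $\int D(g\chi)\,dr=p_\infty$. With Eq.~\eqref{pinf},
\begin{equation}
Q\le\frac32\Big(\frac1X-\frac1{X_0}\Big)\le0 .
\end{equation}
This proves Eq.~\eqref{main}.

{\it Diagonal setting.} Here the molecule is an eigenstate of $V_c$ alone, and we build $\Xi_M$ for that potential. In a diagonal $P$ wave, only the rank-two part of $V$ adds to $V_c$. For $S=1$ its matrix elements are in the ratio $10:-5:1$. Hence
\begin{equation}
(Q_0,Q_1,Q_2)=(Q+10T,\ Q-5T,\ Q+T)
\end{equation}
with one real number $T$. If $T\le0$, then $Q_0\le0$ and $Q_2\le0$. Otherwise $Q_1\le0$. Equation~\eqref{SRp} completes the argument. For $S=0$ there is only one sector.

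{\it Optimality.} Take a single central channel. Let $u=e^{-r}$ for $r\ge\xi$. For $r<\xi$, let $u^2$ be the solution of $(u^2ff')'=3u^2$ that is continuous at $\xi$. It is positive and behaves as $r^2$ at the origin. The potential $U=u''/u-1$ is bounded inside, has a $\delta$ shell at $\xi$, and vanishes outside. It is thus a limit of admissible potentials.

Since $\int_0^\xi u^2dr=u^2ff'/3$ at $\xi$, we have $X=X_0$. By Eq.~\eqref{h}, the function equal to $fu$ inside and to $v$ outside solves the zero-energy $P$-wave equation. It has no node, so there is no bound state, and $a=\alpha$ by Eq.~\eqref{v}.

{\it Proof of Eq.~\eqref{rms}.} For a normalized, nodeless $u$ and $V_c\le0$,
\begin{equation}
[e^{-2r}(e^ru)']'=e^{-r}V_cu\le0 .
\end{equation}
The bracket vanishes at infinity, so $e^ru$ is nondecreasing and $u^2\le2Xe^{-2r}$. Among the normalized densities below this envelope, $\langle r^2\rangle$ is largest for the one that fills it on $r>\ell=\frac12\ln X$. Thus $\langle r^2\rangle\le\ell^2+\ell+\frac12$, which is Eq.~\eqref{rms}.

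\subsection*{C. Proofs of Theorems 2 and 3}

\noindent{\bf Lemma.} {\it Let $s(\zeta)$ be analytic in the upper half plane, with $|s|\le1$ and $s(-\bar\zeta)=\overline{s(\zeta)}$. Let it be analytic and unimodular on $(-x_0,x_0)$, with $\ln s=2i(c_1\zeta+c_3\zeta^3+\cdots)$ and $c_1>0$. If $c_3/c_1>1/x_0^2$, then $s$ has a zero $|\zeta|e^{i\theta}$ with}
\begin{equation}\label{lem}
|\zeta|^2\le\frac{c_1}{c_3}\Big(1-\tfrac43\sin^2\theta\Big).
\end{equation}

{\it Proof.} The canonical factorization of bounded analytic functions \cite{Duren} gives
\begin{equation}
s=e^{2i\tau\zeta}\prod_j\frac{1-\zeta/\zeta_j}{1-\zeta/\bar\zeta_j}\,
\exp\Big[2i\int_{x_0}^\infty\frac{\zeta\,d\nu(x)}{x^2-\zeta^2}\Big],
\end{equation}
where $\tau\ge0$, $\nu\ge0$, and $\zeta_j=|\zeta_j|e^{i\theta_j}$ are the zeros. With $w_j=\sin\theta_j/|\zeta_j|>0$, expansion at $\zeta=0$ yields
\begin{align}
c_1&=\tau+\sum_jw_j+\int\frac{d\nu}{x^2},\nonumber\\
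c_3&=\sum_jw_j\,\frac{1-\frac43\sin^2\theta_j}{|\zeta_j|^2}+\int\frac{d\nu}{x^4}.
\end{align}
Thus $c_3/c_1$ is a weighted mean of $0$, of numbers not exceeding $1/x_0^2$, and of the fractions in the sum. At least one of these fractions must reach $c_3/c_1$. $\square$

{\it Theorem 2.} Let $\mathcal S$ be the $n\times n$ block of the $S$ matrix in the threshold channel. Let $\varphi_L^\pm$ be the outgoing and incoming exterior solutions at $r=R$. Let $G_{LL'}$ be the radial Green function of $2\mu H-k^2$ at $r=r'=R$. The exterior form of the Green function gives
\begin{equation}\label{SG}
\mathcal S_{LL'}=\frac{\varphi_L^-}{\varphi_L^+}\,\delta_{LL'}+\frac{2ik\,G_{LL'}}{\varphi_L^+\varphi_{L'}^+}.
\end{equation}
Without bound states, $G=\int_0^\infty d\Sigma(\lambda)/(\lambda-k^2)$ with a positive matrix measure $\Sigma$. Hence $kG$ has a nonnegative imaginary part for ${\rm Im}\,k>0$, and its entries belong to the Smirnov class \cite{Duren}. The functions $e^{\mp ikR}\varphi_L^\pm$ are rational, and $\varphi_L^+$ has no zeros in the upper half plane.

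It follows that $s=e^{2inkR}\det\mathcal S$ is of Smirnov class. Unitarity gives $|s|\le1$ on the real axis. Smirnov's maximum principle then gives $|s|\le1$ in the half plane. For $k^2<2\mu\Delta$ the scattering is elastic, and $s$ is analytic and unimodular on that interval.

The $F$-wave phase does not enter at order $k^3$. The lemma therefore applies with $\zeta=k$, $x_0^2=2\mu\Delta$, $c_1=nR$, and $c_3=a_J$. Since $\mathcal S(-k)=\mathcal S(k)^{-1}$, the zero and its reflection give a second-sheet pole at $|k|e^{-i\theta}$. Equation~\eqref{lem} becomes Eq.~\eqref{region}. Taking the extrema of $E_r$ and $\Gamma$ over that region gives Eq.~\eqref{limits}.

{\it Theorem 3.} Equation~\eqref{SG} still holds when $\varphi^\pm$ are the Jost solutions of the tail. We have $G=1/(\beta-\lambda)$. Here $\beta(E)$ and $\lambda(E)$ are the logarithmic derivatives at $R$ of the regular and the outgoing solutions. For $E\le0$ and no bound state, $\beta$ decreases with $E$, $\lambda$ increases with $E$, and $\beta(0)>\lambda(0)$. On the cut, where $E=-y^2/2\mu$, this gives
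\begin{equation}
0\le G\le G_m\equiv\frac{1}{\lambda(0)-\lambda(E)} .
\end{equation}
Because $\mathcal S$ is affine in $G$, its modulus on the cut is at most
\begin{equation}\label{M}
M(y)=\max\Big\{1,\ \Big|\frac{\varphi^-}{\varphi^+}\Big|,\
\Big|\frac{\varphi^-}{\varphi^+}-\frac{2yG_m}{(\varphi^+)^2}\Big|\Big\}.
\end{equation}

The variable $\zeta$ maps the cut half plane onto the upper half plane. The real $k$ axis goes to $(-1,1)$, and the cut goes to the rest of the real $\zeta$ axis. The function
\begin{equation}
s=\mathcal S\,\exp\Big[\frac{2i}{\pi}\int_1^\infty\frac{\zeta\,\ln M}{x^2-\zeta^2}\,dx\Big]
\end{equation}
is of Smirnov class and has boundary values of modulus at most 1. Hence $|s|\le1$. The lemma applies with $x_0=1$, $c_1=I_2$, and $c_3=a_Jy_0^3+I_4$. The zero it provides lies off the imaginary axis, so the corresponding pole is complex.

\begin{thebibliography}{99}
\bibitem{Chen} H.-X.~Chen, W.~Chen, X.~Liu, and S.-L.~Zhu, Phys. Rep. {\bf 639}, 1 (2016).
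\bibitem{Guo} F.-K.~Guo, C.~Hanhart, U.-G.~Mei{\ss}ner, Q.~Wang, Q.~Zhao, and B.-S.~Zou, Rev. Mod. Phys. {\bf 90}, 015004 (2018).
\bibitem{Close} F.~Close and C.~Downum, Phys. Rev. Lett. {\bf 102}, 242003 (2009).
\bibitem{Ji} T.~Ji, X.-K.~Dong, F.-K.~Guo, and B.-S.~Zou, Phys. Rev. Lett. {\bf 129}, 102002 (2022).
\bibitem{Dong} X.-K.~Dong {\it et al.}, arXiv:2606.06180.
\bibitem{Wang} Z.-P.~Wang, F.-L.~Wang, G.-J.~Wang, and X.~Liu, Phys. Rev. D {\bf 110}, L051501 (2024), arXiv:2312.03512.
\bibitem{Lin} Z.-Y.~Lin, J.-Z.~Wang, J.-B.~Cheng, L.~Meng, and S.-L.~Zhu, arXiv:2403.01727.
\bibitem{Cheng} J.-B.~Cheng, Z.-Y.~Lin, J.-Z.~Wang, and S.-L.~Zhu, arXiv:2601.20740.
\bibitem{BM} R.~A.~Bertlmann and A.~Martin, Nucl. Phys. B {\bf 168}, 111 (1980).
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. {\bf 137}, B672 (1965).
\bibitem{Esposito} A.~Esposito, L.~Maiani, A.~Pilloni, A.~D.~Polosa, and V.~Riquer, arXiv:2108.11413.
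\bibitem{vK} N.~G.~van Kampen, Phys. Rev. {\bf 91}, 1267 (1953).
\bibitem{PKU} H.~Q.~Zheng {\it et al.}, Nucl. Phys. A {\bf 733}, 235 (2004).
\bibitem{Duren} P.~L.~Duren, {\it Theory of $H^p$ Spaces} (Academic Press, New York, 1970).
\bibitem{SR} L.~Spruch and L.~Rosenberg, Phys. Rev. {\bf 116}, 1034 (1959).
\end{thebibliography}

\end{document}
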